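\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\hess}{\operatorname{hess}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}

\title{Higher order mean curvature estimates without a lower bound on the sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine for which orders the sharp estimates of Al\'{i}as, Dajczer and Rigoli for complete bounded hypersurfaces hold with no lower bound on the sectional curvature. For these orders we also characterize equality without a contact point. For all the other orders we construct counterexamples.
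\end{abstract}

A compact hypersurface inside a geodesic ball must curve somewhere at least as much as the boundary. For the higher order mean curvatures $H_k$ this was made precise by Vlachos \cite{Vl}, Veeravalli \cite{V}, Fontenele-Silva \cite{FS} and Ranjbar-Motlagh \cite{Rm}. Al\'{i}as, Dajczer and Rigoli \cite{ADR} passed from compact to complete hypersurfaces, and we begin by recalling their result.

Throughout, $M^n$, $n\ge2$, is connected, and $B_{\bar M}(r)$ is a closed geodesic ball with center $o$ and boundary $S_{\bar M}(r)$ in a complete Riemannian manifold $\bar M^{n+1}$. We always assume that the radial sectional curvatures in the ball are at most $b$, that $r<\mathrm{inj}_{\bar M}(o)$, and that $r<\pi/(2\sqrt b)$ if $b>0$. Let $C_b(r)$ be $\sqrt b\cot(\sqrt b\,r)$, $1/r$ or $\sqrt{-b}\coth(\sqrt{-b}\,r)$ according as $b>0$, $b=0$ or $b<0$.

Suppose that a complete hypersurface in $B_{\bar M}(r)$ has an elliptic point, that is, a point with definite second fundamental form, and that $H_{k+1}$ never vanishes. It can then be oriented so that $H_1,\dots,H_{k+1}>0$. Theorem 1 and Corollary 8 in \cite{ADR} state that, \emph{if the sectional curvature $K_M$ is bounded from below}, then
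\begin{equation}\label{est}
\sup_M\sqrt[j+1]{H_{j+1}}\ \ge\ \sup_M\frac{H_{j+1}}{H_j}\ \ge\ C_b(r)
\end{equation}
for $1\le j\le k$. They also state that, \emph{if the hypersurface touches $S_{\bar M}(r)$}, then the second inequality is strict unless it is that sphere. The bound on $K_M$ enters through the Omori-Yau maximum principle, as it does in related later work such as \cite[Proposition 4.1]{FN}. We are not aware of an earlier result that removes either assumption.

Our first result removes the second assumption. It also removes the first, except in one case where it weakens it.

\begin{theorem}\label{A}
Let $f\colon M^n\to\bar M^{n+1}$ be an isometric immersion of a complete manifold with $f(M)\subset B_{\bar M}(r)$. Suppose that $f$ has an elliptic point and that $H_{k+1}$ never vanishes, where $1\le k\le n-1$. Let $0\le j\le k$. In the case $j=k\le n-2$, suppose also that the principal curvatures are bounded from below. Then (\ref{est}) holds. Moreover, if $\sup_M(H_{j+1}/H_j)=C_b(r)$, then $f$ is a diffeomorphism onto $S_{\bar M}(r)$.
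\end{theorem}

A lower bound for $K_M$ gives one for the principal curvatures (Remark \ref{gauss}), so Theorem \ref{A} contains the results quoted above. For the inequality alone, the least principal curvature may even tend to $-\infty$ at a controlled rate (Theorem \ref{general}).

In the second part of the paper we show that some additional assumption is needed for every pair $(k,n)$ in the exceptional case.

\begin{theorem}\label{B}
Let $1\le k\le n-2$ and $\varepsilon>0$. There is a complete two-sided hypersurface immersed in the unit ball of $\R^{n+1}$ that has an elliptic point and satisfies, everywhere,
$$
0<\frac{H_{k+1}}{H_k}\le\sqrt[k+1]{H_{k+1}}<\varepsilon .
$$
\end{theorem}

Thus (\ref{est}) is valid with no curvature bound on $M^n$ if and only if $j<k$ or $k=n-1$. For $k=1$ and $n\ge3$, Theorem \ref{B} gives complete hypersurfaces in the unit ball whose scalar curvature is positive and arbitrarily small.

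\section{A maximum principle}

Let $f$ be a two-sided hypersurface with unit normal $N$ and shape operator $A=-\bar\nabla N$. Let $d$ be the distance in $M^n$ to a fixed point. We consider the condition
\begin{equation}\label{G}
A\ge-G(d)I,\quad\mbox{with $G>0$ nondecreasing and }\int_0^\infty\frac{dt}{G(t)}=\infty .
\end{equation}
This gives no control of $K_M$. For that reason we apply Omori's argument \cite{O} to parallel hypersurfaces, a device used for a different purpose by Smyth and Xavier \cite{SX}.

In Euclidean space, if $s>0$ and $A\ge-(2s)^{-1}I$, then $f_s=f-sN$ is an immersion with normal $N$, since $df_s=df(I+sA)$. Its metric and shape operator satisfy
\begin{equation}\label{par}
g_s\ge g/4,\qquad A_s=A(I+sA)^{-1},\qquad -s^{-1}I\le A_s\le s^{-1}I .
\end{equation}

\begin{lemma}\label{local}
Let $f\colon M^n\to\R^{n+1}$ be complete and two-sided with $|f|\le R$. Let $0<s\le\varepsilon<1$ and $L=3+3(2R+3)/\varepsilon$. If $A\ge-(2s)^{-1}I$ on the intrinsic ball $B(x_0,L)$, then this ball contains a point $x$ at which one of the following holds:
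\begin{itemize}
\item[(a)] $|f|^2\ge|f(x_0)|^2+2s$;
\item[(b)] $|f|\ge|f(x_0)|-2s$, $\ |f^\top|\le\varepsilon$ and $(\varepsilon s-\langle f,N\rangle)A\ge(1-\varepsilon)I$.
\end{itemize}
\end{lemma}

\proof Let $d_s$ be the $g_s$-distance to $x_0$ in $B(x_0,L)$. By (\ref{par}), the set $\{d_s\le L/3\}$ is compact and $g_s$ has sectional curvature at least $-s^{-2}$. Put $\gamma=\log\cosh(d_s/s)$ and let $x$ maximize $\frac12|f_s|^2-\varepsilon s^2\gamma$ on that set.

If $d_s(x)=L/3$, then $\log\cosh t\ge t-1$ gives
$$
\tfrac12|f_s(x)|^2-\tfrac12|f_s(x_0)|^2\ge\varepsilon s(L/3-1)=(2R+3)s .
$$
Since $\frac12|f_s|^2$ and $\frac12|f|^2$ differ by at most $(R+1)s$, we obtain (a).

Otherwise $x$ is an interior maximum. Where $\gamma$ is smooth, Hessian comparison gives $|\nabla\gamma|\le s^{-1}$ and $\hess\gamma\le s^{-2}I$ in the metric $g_s$. Hence, at $x$,
$$
|f^\top|=|f_s^\top|\le\varepsilon s,\qquad I+(\langle f,N\rangle-s)A_s\le\varepsilon I .
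$$
If $x$ is a cut point, the same follows by Calabi's trick: replace $d_s$ by $t$ plus the distance to the point at time $t$ on a minimizing geodesic from $x_0$ to $x$, and let $t\to0$. Multiplying the second inequality by $I+sA$ gives the last assertion in (b). The first follows from $|f_s(x)|\ge|f_s(x_0)|$.\qed

To treat a general ambient space, we identify a neighborhood of $B_{\bar M}(r)$ with a Euclidean ball by means of $\exp_o$. Geodesic spheres about $o$ become round spheres. If $\omega$ is the Euclidean unit conormal of a hypersurface, then its second fundamental form is $II(X,Y)=\omega(\bar\nabla_XY)/|\omega|_{\bar M}$. It is therefore related to the Euclidean one by
\begin{equation}\label{change}
II=a\,(II^e+\Theta),
\end{equation}
where the number $a>0$ and the form $\Theta$ depend only, and smoothly, on the point and on $\omega$.

\begin{theorem}\label{max}
Let $f\colon M^n\to B_{\bar M}(r)$ be complete and two-sided, and suppose that (\ref{G}) holds. Put $R=\sup_M\dist(o,f)$. Then there are a sequence $x_i\in M^n$ and a choice of sign such that $f(x_i)\to y\in S_{\bar M}(R)$, the vectors $\pm N(x_i)$ tend to the inner normal of $S_{\bar M}(R)$ at $y$, and
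$$
\pm A(x_i)\ge(C_b(R)-o(1))I .
$$
\end{theorem}

\proof First let $\bar M=\R^{n+1}$ and $b=0$. Fix $\varepsilon\in(0,1)$ and $z_0\in M^n$ with $|f(z_0)|>R-\varepsilon$. With $L$ as in Lemma \ref{local}, set
$$
s_i=\min\Big\{\varepsilon,\ \frac1{2G(d(z_0)+(i+1)L)}\Big\},\qquad\mbox{so that }\ \sum_is_i=\infty .
$$
Apply the lemma successively at $z_i$ with $s=s_i$, and call the resulting point $z_{i+1}$. Since $f$ is bounded, (a) cannot occur at every step. The first occurrence of (b) is at a point where $|f|>R-3\varepsilon$. As $\varepsilon\to0$, we have $|\langle f,N\rangle|\to R$ at these points, and a subsequence has the required properties.

In general, the two metrics on $B_{\bar M}(r)$ are uniformly equivalent. By (\ref{change}), $f$ is a complete Euclidean hypersurface that satisfies (\ref{G}) with $C(1+G(Ct))$ in place of $G(t)$. Take the sequence just constructed, and apply (\ref{change}) both to $f$ at $x_i$ and to $S_{\bar M}(R)$ at $y$. We find that the lower limit of the least eigenvalue of $\pm A(x_i)$ is at least the least principal curvature of $S_{\bar M}(R)$ at $y$. By Hessian comparison, the latter is at least $C_b(R)$.\qed

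\section{The Riemannian case}

For a symmetric $n\times n$ matrix, let $\sigma_j=\binom njH_j$ be the $j$-th elementary symmetric function of its eigenvalues. We use the following standard properties of the G\aa rding cone $\Gamma_m=\{H_1>0,\dots,H_m>0\}$; see \cite{CNS,W}. It is convex, it is a component of $\{H_m\neq0\}$, and it is preserved by adding positive semi-definite matrices. On it, $H_1\ge H_2^{1/2}\ge\dots\ge H_m^{1/m}$. Deleting one eigenvalue of an element of $\Gamma_m$ gives an element of $\Gamma_{m-1}$ in one dimension less. In particular, the derivative $DH_m$ is positive definite on $\Gamma_m$. Finally, $\sigma_{m+1}/\sigma_m$ is nondecreasing in each eigenvalue on $\Gamma_m$, and for $m<n$ its derivative is positive definite at positive definite matrices.

The next lemma shows that condition (\ref{G}) is often automatic. Semiconvexity estimates of this kind are known for Hessian equations; cf.\ \cite{LRW}.

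\begin{lemma}\label{alg}
If $A\in\Gamma_{j+2}$ with $0\le j\le n-2$, then $A\ge-(n-j)\dfrac{H_{j+1}}{H_j}\,I$.
\end{lemma}

\proof Suppose that $-t<0$ is an eigenvalue, and let $\sigma_i'$ be the symmetric functions of the others. From $\sigma'_i=\sigma_i+t\sigma'_{i-1}$ we get $\sigma_i'\ge\sigma_i>0$ for $i\le j+2$, and $\sigma'_{j+2}>t\sigma'_{j+1}$. Newton's inequality $\sigma_j'\sigma'_{j+2}\le\frac{j+1}{j+2}(\sigma'_{j+1})^2$ then gives $\sigma'_{j+1}\ge\frac{j+2}{j+1}t\sigma_j'$. Hence $\sigma_{j+1}=\sigma'_{j+1}-t\sigma_j'\ge t\sigma_j/(j+1)$, which is the claim.\qed

\begin{theorem}\label{general}
Let $f\colon M^n\to B_{\bar M}(r)$ be complete and two-sided, and suppose that (\ref{G}) holds. Then, for $0\le j\le n-1$,
\begin{equation}\label{est2}
\sup_{\{H_j\ne0\}}\left|\frac{H_{j+1}}{H_j}\right|\ge C_b(r).
\end{equation}
If $A\in\Gamma_{j+1}$ everywhere, $A$ is bounded from below, and equality holds in (\ref{est2}), then $f$ is a diffeomorphism onto $S_{\bar M}(r)$.
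\end{theorem}

\proof If $\pm A\ge cI$ with $c>0$, then $|H_{j+1}|\ge c|H_j|>0$. So (\ref{est2}) follows from Theorem \ref{max}, since $C_b$ is positive and strictly decreasing on $(0,r]$.

Under the assumptions of the second statement, we must have $R=r$ and the sign $+$ in Theorem \ref{max}. Work in normal coordinates, with Euclidean unit normal $N^e$. By (\ref{par}) and (\ref{change}), for a small fixed $s>0$ the immersion $f_s=f-sN^e$ is complete and has bounded second fundamental form. Put
$$
v=r+s-|f_s|\ge0 .
$$
Along the sequence $x_i$ of Theorem \ref{max} we have $v\to0$. Conversely, $v\to0$ along a sequence forces $|f|\to r$ and $N^e+f_s/|f_s|\to0$.

We claim that there is $\delta>0$ with the following property: if $v(y_i)\to0$, then $v\to0$ uniformly on the $g_s$-balls of radius $\delta$ about $y_i$. It suffices to prove this along a subsequence. Since $A_s$ is bounded, for a suitable fixed $\delta$ and large $i$ these balls lie in radial graphs $\theta\mapsto(r+s-v_i(\theta))\theta$ over a small disc $D\subset\Sp^n$, with $v_i$ bounded in $C^2$. We may assume that $v_i\to v_\infty\ge0$ in $C^1$, where $v_\infty$ vanishes at the center of $D$. We show that $v_\infty\equiv0$ by Hopf's barrier argument.

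For a function $\psi$ with small $2$-jet, move its radial graph inward by Euclidean distance $s$. Let $Q(\theta,\psi,\nabla\psi,\nabla^2\psi)$ be the quotient $H_{j+1}/H_j$ of the resulting hypersurface of $\bar M$. The zero jet gives $S_{\bar M}(r)$. Hence $Q$ is smooth near that jet, $Q(\theta,0,0,0)\ge C_b(r)$, and the derivative of $Q$ in its last argument is positive definite.

Suppose $v_\infty\not\equiv0$. Then there is a closed disc in $D$, with center $\theta_1$ and radius $2a$, such that $v_\infty$ is positive in its interior and vanishes at a boundary point $\theta_2$. On the annulus $a\le t\le2a$, where $t=\dist(\cdot,\theta_1)$, let $\psi=\kappa(e^{-\mu t^2}-e^{-4\mu a^2})$. Choose $\mu$ large and then $\kappa>0$ small. Then $\psi\le v_\infty$ on the boundary of the annulus, and Taylor expansion of $Q$ gives
$$
Q(\theta,c,\nabla\psi,\nabla^2\psi)>C_b(r)\quad\mbox{whenever }0\le c\le\psi(\theta).
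$$
Since $\nabla v_\infty(\theta_2)=0\neq\nabla\psi(\theta_2)$, the function $v_\infty-\psi$ is negative somewhere. So, for large $i$, $v_i-\psi$ has a negative interior minimum. There $0\le v_i<\psi$, $\nabla v_i=\nabla\psi$ and $\nabla^2v_i\ge\nabla^2\psi$. Both $A_s\mapsto A_s(I-sA_s)^{-1}$ and (\ref{change}) preserve order. Thus $H_{j+1}/H_j>C_b(r)$ at the corresponding point of $M^n$. This contradiction proves the claim.

By iterating the claim, $v\to0$ uniformly on the $g_s$-balls $B_i$ of radius $10(r+s)$ about $x_i$. For large $i$, the map $f_s/|f_s|$ then pulls back the metric of $\Sp^n$ to a metric $g'$ of curvature one on $B_i$, and $(r+s)^2g'$ is uniformly close to $g_s$. In particular, the closed $g'$-ball of radius $4$ about $x_i$ is compact. Since $n\ge2$, no $g'$-geodesic longer than $\pi$ minimizes. So that ball is also open, and $B_i=M^n$. Letting $i\to\infty$ gives $v\equiv0$. Hence $f$ is a covering of the simply connected sphere $S_{\bar M}(r)$.\qed

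\begin{remark}\label{gauss}{\em
Suppose that $H_1>0$ and that $K_M\ge-G^2(d)$, which is the curvature condition used in \cite{ADR}. If $\lambda_{\min}<0$, then $\lambda_{\max}\ge|\lambda_{\min}|/(n-1)$. The Gauss equation gives $\lambda_{\min}^2\le(n-1)(G^2(d)+C)$, where $C$ bounds the curvature of the compact ball. So a condition of the form (\ref{G}) holds, with a constant function if $K_M$ is bounded from below.}
\end{remark}

\noindent{\it Proof of Theorem \ref{A}:} The set where $A\in\Gamma_{k+1}\cup(-\Gamma_{k+1})$ does not depend on the local normal. It is open and closed, and it contains the elliptic point. Hence $f$ can be oriented so that $A\in\Gamma_{k+1}$ everywhere, and then $H_{j+1}/H_j\le\sqrt[j+1]{H_{j+1}}$. We may assume that $H_{j+1}/H_j$ is bounded. Then $A$ is bounded from below: by Lemma \ref{alg} if $j<k$, because $A>0$ if $k=n-1$, and by assumption otherwise. Now apply Theorem \ref{general}.\qed

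\section{The exceptional case}

In this section we prove Theorem \ref{B}. Put
$$
m=k+1\in[2,n-1],\qquad p=n/m,\qquad q=p-1>0 .
$$
An oriented hypersurface immersed in $\R^{n+1}$ is \emph{admissible} if $A\in\Gamma_m$. Graphs carry the upward normal unless otherwise stated. An \emph{outlet} of radius $\varrho$ and center $P$ is a boundary component of the form $\{\dist(\cdot,P)=\varrho\}$, with a collar $\{\varrho'\le\dist(\cdot,P)\le\varrho\}$, in a unit sphere through $P$ oriented by the inner normal.

The main step, Proposition \ref{key}, trades the region where $H_m$ is large for many small outlets. New pieces are then attached at the outlets, and the process is repeated. The sizes $\ell_i$ of successive pieces satisfy $\sum\ell_i=\infty$ and $\sum\ell_i^2<\infty$, as in the constructions of Rozendorn \cite{Ro} and Nadirashvili \cite{N}.

Fix a radial function $\Phi$ on $\R^n\setminus\{0\}$ with $D\Phi=|x|^{-p}x$. An even smooth function $U$ on a punctured neighborhood of $0$ has a \emph{standard pole} if $H_m(D^2U)=1$ and, for some constant $c$,
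$$
|D^i(U-\Phi-c)|=o(|x|^{1-i})\quad\mbox{as }x\to0,\qquad0\le i\le3 .
$$
One example is the radial function $V$ with $DV=(1+|x|^{-n})^{1/m}x$. To obtain others we adapt the evolving quadrics of Lawlor \cite{L} and Joyce \cite{J}. A related ansatz for Hessian equations appears in \cite{TTW}.

\begin{lemma}\label{pole}
Let $S\in\Gamma_m$ with $H_m(S)>1$. There are a closed solid ellipsoid $E$ centered at $0$ and a function $U\in C^\infty(E\setminus\{0\})$ with a standard pole such that $D^2U\in\Gamma_m$ and $H_m(D^2U)=1$ throughout, and
$$
U=\tfrac12\langle Sx,x\rangle,\qquad DU=Sx,\qquad D^2U\le S\qquad\mbox{on }\partial E .
$$
\end{lemma}

\proof Write $F(\beta)=H_m(\diag\beta)$ and $F_j=\partial F/\partial\beta_j$, and assume that $S=\diag\beta(0)$. For $a_j>0$ put $W=\frac1n\sum_jF_j/a_j^2$ and $\rho_j=F_j/(Wa_j^2)$, so that $\sum\rho_j=n$. Consider the system
\begin{equation}\label{ode}
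\dot a_j=-\rho_ja_j,\qquad\dot\beta_j=\frac{F-1}{Wa_j^2}=\frac{(F-1)\rho_j}{F_j}.
\end{equation}
It gives $F-1=c^me^{nt}$ with $c^m=H_m(S)-1$. The $\beta_j$ increase, so $\beta$ stays in $\Gamma_m$ and the $F_j$ do not decrease. From $\dot F\ge\sum F_j(\beta(0))\dot\beta_j$ and $0<\rho_j<n$ we see that solutions exist for all $t\ge0$.

\emph{Choice of $a(0)$.} For $T>0$, the continuous map $\log a(0)\mapsto\log a(T)$ of $\R^n$ is at bounded distance from the identity. It is onto by Brouwer's theorem. Choose $a(0)$ so that $a_j(T)=e^{-T}$ for all $j$. Then $\prod a_j=e^{-nt}$.

For $i\ne j$ write $F_j=P(\beta_i+Z)$ and $F_i=P(\beta_j+Z)$. Here $P=\partial_i\partial_jF>0$, and $Z$ is the quotient $\sigma_{m-1}/\sigma_{m-2}$ of the other $n-2$ variables, so $\dot Z\ge0$. Put
$$
\alpha=\log(a_j^2/a_i^2),\qquad\gamma=\log(F_j/F_i),\qquad\zeta=\gamma-\alpha=\log(\rho_j/\rho_i).
$$
By (\ref{ode}),
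$$
\dot\alpha=2(\rho_i-\rho_j),\qquad
\dot\gamma=\frac{P(F-1)}{F_iF_j}(\rho_i-\rho_j)-\frac{\dot Z}{\beta_i+Z}(e^\gamma-1).
$$
Thus $\dot\alpha=-\mu_1\zeta$ and $\dot\gamma=-\mu_2\zeta-\mu_3\gamma$ with continuous $\mu_1,\mu_2,\mu_3\ge0$. The resulting linear system for $(\alpha,\zeta)$ has off-diagonal entries $-\mu_1$ and $-\mu_3$. It therefore preserves the closed positive quadrant in backward time. Since $\alpha(T)=0$, after exchanging $i$ and $j$ if necessary we get, on $[0,T]$,
\begin{equation}\label{cone}
0\le\alpha\le\gamma\le\gamma(0),\qquad\dot\gamma\le-\frac{\dot Z}{\beta_i+Z}\,\gamma .
\end{equation}
As $\gamma(0)$ depends only on $S$, the vectors $\log a(0)$ stay bounded as $T\to\infty$. A subsequential limit gives a solution with $\prod a_j=e^{-nt}$ for which every pair, suitably ordered, satisfies (\ref{cone}) on $[0,\infty)$.

\emph{Asymptotics.} By (\ref{cone}), all the ratios $\dot\beta_i/\dot\beta_j$ and $\rho_i/\rho_j$ are bounded. Since $F\to\infty$, the $\beta_j$ tend to $+\infty$ and are eventually comparable. By (\ref{ode}), $\dot\beta_j$ is then comparable to $\beta_j$. Euler's identity for the nondecreasing function $Z$, which is homogeneous of degree one, shows that $\dot Z/(\beta_i+Z)$ has positive lower limit. Hence $\gamma\to0$ and $\alpha\to0$. Since $e^\gamma-1=(\beta_i-\beta_j)/(\beta_j+Z)$, also $\beta_i/\beta_j=1+O(\gamma)$. Therefore $\rho_j\to1$, $\dot\beta_j/\beta_j\to p$ and $Z/\beta_i\to(n-m)/(m-1)$, so that
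$$
\frac{\dot Z}{\beta_i+Z}\to\frac{p(n-m)}{n-1}=\frac{nq}{n-1}.
$$
Fix $\mu$ with $q<\mu<nq/(n-1)$, and note that $\mu<n$. Then $\gamma=O(e^{-\mu t})$, and so
\begin{equation}\label{asy}
e^ta_j=1+O(e^{-\mu t}),\qquad c^{-1}e^{-pt}\beta_j=1+O(e^{-\mu t}).
\end{equation}
By homogeneity, the left-hand sides solve a smooth autonomous system with an equilibrium at $(1,\dots,1)$. Hence all their derivatives are also $O(e^{-\mu t})$.

\emph{The function $U$.} The ellipsoids $\sum x_j^2/a_j(t)^2=1$, $t\ge0$, foliate a punctured solid ellipsoid $E\setminus\{0\}$ and define a function $t(x)$. Set
$$
U=\frac12\sum_j\beta_j(t)x_j^2-\frac12\int_0^t\frac{F-1}{W}.
$$
With $\nu_j=x_j/a_j^2$ we have $Dt=-W\nu/\sum F_j\nu_j^2$. Then (\ref{ode}) gives
$$
\partial_jU=\beta_jx_j,\qquad D^2U=\diag\beta-\frac{F-1}{\sum F_j\nu_j^2}\,\nu\otimes\nu .
$$
Now $H_m$ is affine along lines of rank one direction. So it decreases from $F$ to $1$ on the segment from $\diag\beta$ to $D^2U$, and this segment lies in $\Gamma_m$. The conditions on $\partial E$ are clear. By (\ref{asy}), $|D^i(U-c\Phi)|=O(|x|^{1-i+\mu-q})$ for $i\ge1$. Replacing $U$ by $\lambda^2U(x/\lambda)$ and $E$ by $\lambda E$, where $\lambda^pc=1$, makes the pole standard.\qed

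We next join two poles by a neck, in the spirit of the connected sums in \cite{MPP}. The model is the rotational hypersurface with $H_m=0$; cf.\ \cite{HL}. Put
$$
\varphi=(\cosh qt)^{1/q},\qquad s=\varphi^{-q},\qquad\tau=\tanh qt,\qquad z=\int_0^ts\varphi ,
$$
and $X(t,\theta)=(\varphi\theta,z)$ for $\theta\in\Sp^{n-1}$. Its normal is $N=(-s\theta,\tau)$ and its metric is $\varphi^2(dt^2+d\theta^2)$. Its shape operator is $\varphi^{-p}A_0$, where
$$
A_0=\diag(-q,1,\dots,1)\in\Gamma_{m-1},\qquad H_m(A_0)=0 .
$$
We have $DH_m(A_0)=p^{-1}\diag(1,\frac q{n-1},\dots,\frac q{n-1})$. Under the normal variation $\varphi wN$, the derivative of $A$ is $\hess(\varphi w)+\varphi wA^2$. It follows that the derivative of $\varphi^nH_m$ is $(ps)^{-1}\mathcal Lw$, where
$$
\mathcal Lw=w_{tt}+p\tau w_t+\frac q{n-1}\Delta_\theta w+q(1+ps^2)w .
$$
We call a function on the cylinder \emph{even} if it is invariant under $\theta\mapsto-\theta$.

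\begin{lemma}\label{linear}
On even functions on $[-T,T]\times\Sp^{n-1}$, the operator $\mathcal L\colon C^{2,1/2}\to C^{0,1/2}$ has a linear right inverse $\mathcal R$ that is bounded independently of $T\ge1$.
\end{lemma}

\proof Write the right-hand side as $g_0(t)+g_1$, where $g_1$ has zero spherical means. Solve the ordinary differential equation $\mathcal Lw_0=g_0$ with zero Cauchy data at $t=0$. In the variable $|t|$, its coefficients converge exponentially to those of $w''+pw'+qw$, whose characteristic roots are $-1$ and $-q$. Variation of constants gives $|w_0|+|w_0'|\le C\sup|g_0|$.

Let $\mathcal L_2$ be $\mathcal L$ with $\Delta_\theta$ replaced by $-2n$, its first nonzero eigenvalue on even functions. For $B=1+K\varphi^{-p}$, with $K$ a large constant, we compute
$$
\mathcal L_2B=pqs^2-\frac{q(n+1)}{n-1}B\le-q .
$$
Suppose that $w_1$ is even, has zero spherical means, vanishes at $t=\pm T$, and solves $\mathcal Lw_1=g_1$. Then $y(t)=\|w_1(t,\cdot)\|_{L^2}$ satisfies $\mathcal L_2y\ge-\|g_1(t,\cdot)\|_{L^2}$ where $y>0$. Evaluating at a positive maximum of $y/B$ gives $y\le q^{-1}B\sup_t\|g_1(t,\cdot)\|_{L^2}$. By the Fredholm alternative, this Dirichlet problem is uniquely solvable. Local Schauder estimates now bound $w_0+w_1$ in $C^{2,1/2}$ independently of $T$.\qed

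\begin{lemma}\label{neck}
Let $U^+$ and $U^-$ have standard poles, and let $\rho>0$ be small enough. For all small $h>0$ there is an admissible compact cylinder with $H_m=1$ and diameter $O(h)$ whose two ends are graphs
$$
x_{n+1}=c_h^\pm\pm h^2U_h^\pm(x/h),\qquad\rho\le|x|/h\le2\rho .
$$
The normal points upward on the first end and downward on the second, and $U_h^\pm\to U^\pm$ in $C^2$ as $h\to0$.
\end{lemma}

\proof Subtracting constants, assume that $c=0$ for both poles. Let $Y=X+\varphi wN$. With $e_0=(\tau\theta,s)$ and $e_a$ an orthonormal frame of $\Sp^{n-1}$,
$$
Y_t=\varphi\big((1+qsw)e_0+(w_t+\tau w)N\big),\qquad Y_a=\varphi\big((1-sw)e_a+w_aN\big).
$$
Differentiating again shows that $\varphi A_Y$ is a smooth function of $s$, $\tau$ and the (small) $2$-jet of $w$, and that it vanishes when $s$ and the jet do. Put $w=sv$ and divide by $s$. Then $\varphi^pA_Y$, and hence
$$
\mathcal F(v)=\varphi^nH_m(A_Y),
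$$
is a function of $s$, $\tau$ and the (small) $2$-jet of $v$ that is smooth up to $s=0$. Moreover $\mathcal F(0)=0$. At $s=0$ only the terms of order at most one in $w$ survive, and the metric of $X$ becomes the flat metric in polar coordinates. So at $(s,\tau)=(0,\pm1)$ the operator $\mathcal F$ is
\begin{equation}\label{flat}
v\mapsto|\xi|^nH_m\big(D^2(\Phi+|\xi|^{1-q}v)\big),
\end{equation}
written in the variables $\pm\log|\xi|$ and $\theta=\xi/|\xi|$.

Now set $\xi=h^{1/q}\varphi\theta$, $\omega=|\xi|^q=h/s$ and $v=\omega\psi$, so that $w=h\psi$. We work on the finite cylinder $|\xi|\le3\rho$. The hypersurface $h^{p/q}Y$ has $H_m=1$ if and only if
$$
\mathcal G(\psi):=\omega^{-1}\big(\mathcal F(\omega\psi)-|\xi|^n\big)=0 .
$$
The linear part of $\mathcal G$ is $p^{-1}\mathcal L$. The derivatives of $\log\omega$ are bounded. So, by Taylor's formula, $\mathcal G-p^{-1}\mathcal L$ has Lipschitz constant at most $C\rho^q$ from the ball of radius $2$ in $C^{2,1/2}$ to $C^{0,1/2}$, uniformly in $h$.

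Define $\psi_0=(U^\pm-\Phi)(\xi)/|\xi|$ for $\pm t>0$, multiplied by a fixed cutoff that vanishes near $t=0$ and equals $1$ for $|t|\ge1$. This function is even. Because the poles are standard, its derivatives up to order three tend to $0$ with $|\xi|$. In particular, $\|\psi_0\|_{C^{2,1/2}}\le1$ for small $\rho$.

We claim that $\mathcal G(\psi_0)\to0$ in $C^{0,1/2}$ as $h\to0$. On any fixed region $|t|\le T_0$, both $\psi_0$ and $\omega^{-1}|\xi|^n=|\xi|^{n-q}$ tend to zero with their derivatives. For $|t|\ge1$, the operator (\ref{flat}) takes the value $|\xi|^n$ on $\omega\psi_0$. Both $\mathcal F$ and (\ref{flat}) vanish on the zero jet, and $d\log|\xi|/dt=\tau=\pm1+O(s^2)$. Hence their values on $\omega\psi_0$ differ by $O(s\omega)$ in $C^1$. So $\mathcal G(\psi_0)=O(e^{-qT_0})$ in $C^1$ on $|t|\ge T_0$, uniformly in $h$. As $T_0$ is arbitrary, the claim follows.

For $\rho$ small and then $h$ small, the map
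$$
\phi\mapsto-p\,\mathcal R\big(\mathcal G(\psi_0+\phi)-p^{-1}\mathcal L\phi\big)
$$
is therefore a $\frac12$-contraction of the unit ball of even $C^{2,1/2}$ functions. Its fixed point tends to $0$ with $h$, and $\psi=\psi_0+\phi$ solves $\mathcal G(\psi)=0$. Since $\varphi^pA_Y=A_0+O(\rho^q)\in\Gamma_{m-1}$ and $H_m>0$, the solution is admissible. It is smooth in the interior by elliptic regularity. Finally,
$$
h^{p/q}Y=\big(h(1-hs\psi)\xi,\ h^{p/q}z+h^2\tau|\xi|\psi\big).
$$
This is $O(h)$ because $|z|\le C\varphi$. On $\rho/2\le|\xi|\le3\rho$ we have $s=O(h)$, and the derivative of $h^{p/q}z$ with respect to $|\xi|$ is $h^2|\xi|^{-q}/\tau$. After truncation, the ends are thus as stated.\qed

\begin{lemma}\label{surgery}
Let $S$ and $E$ be as in Lemma \ref{pole}. There is $\varepsilon_S>0$ such that the following holds for every $\eta>0$ and $0<h<h_0(S,\eta)$. Let $u\in C^\infty(2hE)$ satisfy $u(0)=0$, $Du(0)=0$ and $|D^2u-S|\le\varepsilon_S$. Then there is a compact connected admissible hypersurface of diameter less than $\eta$ such that:
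\begin{itemize}
\item[(i)] it contains a collar of the boundary of the graph of $u$, and its only other boundary component is an outlet of radius less than $\eta$;
\item[(ii)] at each of its points, either $H_m<2$, or $A\le D^2u(x)+\eta I$ in some orthonormal basis for some $x\in2hE\setminus\frac12hE$.
\end{itemize}
\end{lemma}

\proof Put $\hat u(\xi)=h^{-2}u(h\xi)$ and $e=\hat u-\frac12\langle S\xi,\xi\rangle$, so that $\|e\|_{C^2}\le C\varepsilon_S$. Fix a cutoff $\chi$ that vanishes on $\frac12E$ and equals $1$ near $\partial E$. Let $\tilde u=U+\chi e$ on $E\setminus\{0\}$ and $\tilde u=\hat u$ outside $E$. This function is $C^1$ and piecewise smooth. If $\varepsilon_S$ is small, then $H_m(D^2\tilde u)<3/2$ in $E$, and outside $\frac12E$ the Hessians lie in a fixed compact convex subset of $\Gamma_m$. On $\partial E$, both one-sided Hessians are at most $D^2\hat u$.

Mollify $\tilde u$ in a thin layer around $\partial E$, patching with a cutoff where it is already smooth. In the layer, the new Hessians are as close as we wish to averages of nearby old ones. So they stay in a fixed compact subset of $\Gamma_m$ and are at most $D^2\hat u+\frac\eta2I$. Away from the pole, the graph of $h^2\tilde u(x/h)$ has shape operator $D^2\tilde u+O(h^2)$, uniformly in $u$.

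Apply Lemma \ref{neck} with $U^+=U$ and $U^-=V$, taking $\rho$ so small that $\{|\xi|\le3\rho\}\subset\frac12E$. On $\rho\le|\xi|\le2\rho$, interpolate from $U_h^\pm$ to $U^\pm$ with a fixed cutoff. This changes $A$ by $o(1)$ in a region where it stays in a compact subset of $\Gamma_m$. After a vertical translation, the upper end fits the graph of $h^2\tilde u(x/h)$.

Continue the lower end using $V$. Since $n\ge3$, we have $V=\frac12|\xi|^2+c'+O(|\xi|^{2-n})$ at infinity, with the corresponding estimates for derivatives. Fix $L$ large. On $L\le|\xi|\le2L$, interpolate from $V$ to $c'+h^{-2}(1-\sqrt{1-h^2|\xi|^2})$. There $A=I+O(L^{-n})+o(1)$. Ending the hypersurface at $|\xi|=3L$ produces the outlet. The diameter and the radius of the outlet are $O(h)$.\qed

Disjoint ellipsoids cannot cover the region where $H_m$ is large. We lower $H_m$ between them by a small perturbation, and repeat the operation finitely many times.

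\begin{proposition}\label{key}
Let $\Sigma$ be compact, connected and admissible, and let $K\supset\partial\Sigma$ be a compact subset on which $H_m<3$. Let $\eta>0$. By modifying $\Sigma$ outside a neighborhood of $K$, one can obtain a compact connected admissible hypersurface with $H_m<4$. It lies in the $\eta$-neighborhood of $\Sigma$, and its boundary consists of $\partial\Sigma$ and finitely many outlets of radius less than $\eta$.
\end{proposition}

\proof Let $H^*=\max_\Sigma H_1$ and $t_0=\max_\Sigma H_m$. Take a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,H^*]$ and to $0$ on $[H^*+1,\infty)$. Put
$$
\Psi_t=H_m-t\chi(H_1),\qquad\mathcal K=\{S\in\Gamma_m: H_m\ge3,\ H_1\le H^*+1\}.
$$
Each $\Psi_t$, $t\ge0$, is increasing on $\Gamma_m$, and $\Psi_{t_0}(A)<4$ on $\Sigma$. We shall find a fixed $\delta>0$, with $t_0/\delta$ an integer, such that $\Psi_t(A)<4$ can be improved to $\Psi_{t-\delta}(A)<4$ whenever $\delta\le t\le t_0$. Each improvement is a modification of the stated kind with $\eta$ as small as we wish, after which the new outlets are added to $K$. Since $\Psi_0=H_m$, this will prove the proposition.

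\emph{Choice of constants.} The set $\mathcal K$ is a compact subset of $\Gamma_m$, because $|S|\le nH_1(S)$ on $\Gamma_2$. On a compact neighborhood $\mathcal K'\subset\Gamma_m$ of $\mathcal K$ we have $\lambda I\le D\Psi_t\le\Lambda I$ for all $t\in[0,t_0]$, with $\lambda>0$. Choose finitely many $S_i\in\mathcal K$ such that the balls of radii $\varepsilon_{S_i}/2$ about them cover $\mathcal K$. Choose $r_0$ and $r_1$ so that their ellipsoids satisfy $B_{2r_0}\subset\frac12E_i$ and $2E_i\subset B_{r_1}$.

Let $\psi(x)=-C\exp(-\mu/(25r_1^2-|x|^2))$ on $B_{5r_1}$, extended by zero. Take $\mu$ large and then $C$ large. Then, for every symmetric matrix $Q$ with $\lambda I\le Q\le\Lambda I$,
\begin{equation}\label{bump}
\tr(QD^2\psi)\le0\ \mbox{ if }|x|\ge r_0,\qquad\tr(QD^2\psi)\le-1\ \mbox{ if }r_0\le|x|\le4r_1 .
\end{equation}

\emph{The inductive step.} Let $\Sigma$ now denote the current hypersurface, on which $\Psi_t(A)<4$. Put $\kappa=\max\{3,\max_\Sigma\Psi_t(A)\}<4$. The compact set $Z=\{A\in\mathcal K\}$ is disjoint from $K$, and
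\begin{equation}\label{before}
\Psi_{t-\delta}(A)\le\kappa\ \mbox{ off }Z,\qquad\Psi_{t-\delta}(A)\le\kappa+\delta\ \mbox{ on }Z .
\end{equation}
For small $h$, take a maximal $3r_1h$-separated subset $\{y_\nu\}$ of $Z$ in the intrinsic distance of $\Sigma$. Pass to the normal graph of
$$
\phi=\delta h^2\sum_\nu\psi\big(h^{-1}\exp_{y_\nu}^{-1}(\cdot)\big).
$$
The number of overlapping supports is bounded in terms of $n$. Hence $|\phi|=O(h^2)$, $|\nabla\phi|=O(h)$ and $|\hess\phi|\le C_0\delta$, where $C_0$ depends only on $n$ and $\psi$. The new shape operator is $A'=A+\hess\phi+o(1)$ as $h\to0$. We fix $\delta$ so that $4C_0\delta$ is less than every $\varepsilon_{S_i}$ and less than $\dist(\mathcal K,\partial\mathcal K')$. This choice does not depend on the step.

On the support of $\phi$, the operator $A$ is within $o(1)$ of $\mathcal K$. So the segment from $A$ to $A'$ lies in $\mathcal K'$, and the normal graph is admissible. The balls $B(y_\nu,3r_1h)$ cover $Z$. The mean value theorem, (\ref{bump}) and (\ref{before}) therefore give
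\begin{equation}\label{after}
\Psi_{t-\delta}(A')\le\kappa+o(1)\quad\mbox{outside }\bigcup_\nu B(y_\nu,r_0h).
\end{equation}

Near the image of each $y_\nu$, write the new hypersurface as the graph of a function $u$ over its tangent plane. For some $i=i(\nu)$ we have $|D^2u-S_i|\le\varepsilon_{S_i}$ on $2hE_i$. For small $h$, the pieces over the sets $2hE_i$ are disjoint, and the piece over $\frac12hE_i$ contains the image of $B(y_\nu,r_0h)$. Replace each piece using Lemma \ref{surgery}, with a tolerance that tends to $0$ with $h$. By (ii), (\ref{after}) and monotonicity, the result satisfies $\Psi_{t-\delta}(A)\le\kappa+o(1)<4$ everywhere.\qed

It remains to describe the pieces to be attached. Write points of $\R^{n+1}$ as $(x',x'')\in\R^{n-1}\times\R^2$.

\begin{lemma}\label{block}
For $0<\ell<1$ there is a closed connected admissible hypersurface $\Sigma_\ell\subset\{|x'|\le2\ell,\ |x''|\le\ell^2\}$ with $H_m<2$ where $|x'|\le\ell$. It contains a cap of a unit sphere, of radius less than $\ell/2$, with center $0$ and normal $e_{n+1}$ there.
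\end{lemma}

\proof Let $\phi_0(x')$ be a smooth convex function that vanishes for $|x'|\le\ell$ and exceeds $1$ for $|x'|\ge2\ell$. Put $a=\ell^2/4$. For small $\epsilon>0$, the closed hypersurface
$$
|x''-ae_{n+1}|^2=a^2\big(1-\phi_0(x')-\epsilon|x'|^2\big)
$$
has $A>0$ for the inner normal. As $\epsilon\to0$, its part over $|x'|\le\ell$ converges smoothly to a piece of $\R^{n-1}\times\Sp^1(a)$. There $H_m=0$, because $m\ge2$. Fix $\epsilon$ so that $H_m<1$ on that part.

The cap is inserted by a logarithmic cutoff, a simple case of Gromov's local flexibility (see \cite{BH}). Near $0$ the hypersurface is the graph of a function $u$ with $Du(0)=0$. The open set $\{S>0,\ H_m(S)<2\}$ is connected, as one sees by scaling down. Take a smooth path $S(t)$ in it with $S(t)=D^2u(0)$ for $t\le1$ and $S(t)=I$ for $t\ge2$. Add to $u$ the function
$$
\tfrac12\big\langle\big(S(-\kappa\log|x|)-D^2u(0)\big)x,x\big\rangle .
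$$
It is supported in $|x|\le e^{-1/\kappa}$, where the new Hessian is $S(-\kappa\log|x|)+o(1)$ as $\kappa\to0$. Near $0$ the new function is $\frac12|x|^2+O(|x|^3)$. A last cutoff in a much smaller ball changes it to $1-\sqrt{1-|x|^2}$ near $0$, with arbitrarily small $C^2$ error.\qed

\noindent{\it Proof of Theorem \ref{B}:} Let $0<a<1/4$ and $\ell_i=a/i$. We construct compact connected admissible hypersurfaces $M_1\subset M_2\subset\cdots$ with $H_m<4$ such that:
\begin{itemize}
\item[(a)] $\partial M_i$ consists of outlets smaller than the cap of $\Sigma_{\ell_{i+1}}$;
\item[(b)] $|x|^2\le8(\ell_1^2+\dots+\ell_i^2)$ on $M_i$ and at the centers of its outlets;
\item[(c)] every path from $\partial M_i$ to $\partial M_{i+1}$ has length at least $\ell_{i+1}/2$.
\end{itemize}
The bound in (b) is less than $16a^2<1$.

To obtain $M_1$, apply Proposition \ref{key} to $\Sigma_{\ell_1}$ with $K=\{|x'|\le\ell_1\}$ and $\eta$ small. The cap is untouched, so $M_1$ has elliptic points.

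Given $M_i$, put $\ell=\ell_{i+1}$. Consider an outlet with center $P$, and let $\nu$ be the inner normal of its sphere at $P$. Place a copy of $\Sigma_\ell$ by a rigid motion that takes $0$ to $P$ and $e_{n+1}$ to $\nu$. Since $\dim(\nu^\perp\cap P^\perp)\ge n-1$, we can also make the factor $\R^{n-1}$ orthogonal to the vector $P$. On this copy,
$$
|x|^2\le|P|^2+2|P|\ell^2+4\ell^2+\ell^4\le|P|^2+7\ell^2 .
$$
Remove from the copy the open cap about $P$ whose radius is that of the outlet. What is left continues $M_i$ smoothly. Apply Proposition \ref{key} to it, taking for $K$ the part where $|x'|\le\ell$. Doing this at every outlet, with $\eta$ small, gives $M_{i+1}$ satisfying (a) and (b). A path from an old outlet to a new one must cross one of the sets $K$ from $|x'|\le\ell/2$ to $|x'|=\ell$. This gives (c).

The union $M^n=\bigcup M_i$ is a smooth connected admissible hypersurface without boundary. It is complete by (c), since $\sum\ell_i=\infty$. It lies in the ball of radius $4a$ by (b). After dilation by $1/(4a)$, it lies in the unit ball and satisfies $0<H_m<4(4a)^m$. Since $0<H_m/H_{m-1}\le H_m^{1/m}$ on $\Gamma_m$, it suffices to take $a$ small.\qed

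\begin{remark}{\em
By Lemma \ref{alg} and Theorem \ref{general}, when $\varepsilon<1$ every quotient $H_{j+1}/H_j$ with $j<k$ is unbounded on these examples. The construction gives no rate of growth for the curvature, so we do not claim that the integral condition in (\ref{G}) is optimal.}
\end{remark}

\end{document}
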